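\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the lent particle formula\\ for Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouleau and Denis proved that the Malliavin derivative of a Wiener functional is obtained by adding a jump to the Brownian path and differentiating the chaotic extension in the size of the jump. We show by a short induction that this extension is an affine function of the size, with the Malliavin derivative as its slope. Their formula follows by dominated convergence, in $L^2$ and on the whole domain of the Ornstein-Uhlenbeck form.
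\end{abstract}

\section{Introduction}

On the Poisson space, the lent particle method \cite{bd09} computes a gradient by inserting an extra point in the configuration and differentiating in that point. For a Brownian motion $B$, the analogous operation is to insert a jump in the path. A Wiener functional $F$ is only defined almost surely, so it has no value on the new path. Bouleau and Denis \cite{bd} give it one by {\it chaotic extension}: the kernels of the chaos expansion of $F$ are kept, and are integrated against another process $S$. We write $F[S]$ for the result.

Let $\D$ be the domain of the Ornstein-Uhlenbeck form, $D$ the Malliavin derivative, and $U$ a uniform variable on $[0,1]$ independent of $B$. The main result of \cite{bd} is that, for every $F\in\D$,
\begin{equation}\label{main}
\lim_{\theta\to0}\frac1\theta\Big(F\big[B\cos\theta+1_{\{\cdot\geq U\}}\sin\theta\big]-F\Big)=D_UF\qquad\mbox{in }L^2 .
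\end{equation}
The only earlier proofs we know are the two given in \cite{bd}. Both begin by differentiating the rotation of $B$ towards an independent normal martingale, and then condition that martingale to jump exactly once. The first removes the compensator by a change of measure and gives convergence in probability. The second uses jumps of random sign, which it then eliminates, and gives convergence in $L^2$.

We replace these steps by the exact identity
\begin{equation}\label{exact}
F\big[B+a1_{\{\cdot\geq U\}}\big]=F+a\,D_UF\qquad(a\in\R).
\end{equation}
It holds because the times in an iterated It\^o integral are distinct, so that the jump is used at most once. The proofs of (\ref{exact}) and (\ref{main}) are in Section \ref{jump}. They rely only on the definitions and the elementary lemma of Section \ref{ext}, and involve no auxiliary martingale, conditioning or change of measure.

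Since this route bypasses the theorem of \cite{bd} on general normal martingales, we prove that theorem separately in Section \ref{rot}, by reducing it to the Leibniz rule. Section \ref{calc} recovers the versions of the formula for composite functionals and for diffusions. Statements of \cite{bd} are numbered as in its arXiv version, and none of them is used in our proofs.

Identity (\ref{exact}) is a Brownian counterpart of the theorem of Nualart and Vives \cite{nv} that the annihilation operator on the Poisson chaos is a difference operator. The affine dependence on the jump is also implicit in one step of \cite{bd}, see Remark 2. Jump perturbations underlie the functional It\^o calculus of Dupire \cite{dupire} and of Cont and Fourni\'e \cite{cf}. Abi Jaber, Rey and Sotnikov \cite{ars} use them as a formal illustration of their formula for the Malliavin derivative of iterated Stratonovich integrals.

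\section{Chaotic extensions and the gradient}\label{ext}

The Brownian motion $B$ is indexed by $\R_+$ and has law $\bbP_1$. Objects independent of $B$ are defined under a probability $\bbP_2$. We put $\bbP=\bbP_1\times\bbP_2$ and denote by $\|\cdot\|$ the norm of $L^2(\bbP)$.

\subsection{The extension}

As in \cite{dmm}, a point $s_1<\cdots<s_n$ of the simplex is identified with the set $A=\{s_1,\ldots,s_n\}$. The chaos $C_n$ consists of the iterated integrals
$$F=\int_{s_1<\cdots<s_n}f(\{s_1,\ldots,s_n\})\,dB_{s_1}\cdots dB_{s_n}$$
with square integrable kernel $f$, and $\|F\|=\|f\|_{L^2}$. The chaos $C_0$ consists of the constants. Every $F\in L^2(\bbP_1)$ is an orthogonal sum $\sum_nF_n$ with $F_n\in C_n$.

If $F\in C_n$ with $n\geq1$, isolating the last integration gives
\begin{equation}\label{last}
F=\int_0^\infty G_t\,dB_t,
\end{equation}
where $G$ is predictable and $G_t\in C_{n-1}$ has kernel $A\mapsto f(A\cup\{t\})1_{\{A\subset]0,t[\}}$. The iterated integral of $f$ against a semimartingale $S$ is defined by the same recursion:
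\begin{equation}\label{rec}
F[S]=F\quad(n=0),\qquad F[S]=\int_0^\infty G_t[S]\,dS_t\quad(n\geq1),
\end{equation}
with a predictable version of the integrand. In particular $F[cS]=c^nF[S]$ on $C_n$. For general $F$ we put $F[S]=\sum_nF_n[S]$ whenever this series converges in $L^2(\bbP)$. This is the variable written $\int_{\mathcal P}f(A)\,dS_A$ in \cite{bd}.

\subsection{The gradient}

We use the usual description of $D$ on the chaos (cf.\ \cite{nualart}, \S1.2). It vanishes on $C_0$. If $F\in C_n$ has kernel $f$, then $D_uF\in C_{n-1}$ has kernel $A\mapsto f(A\cup\{u\})$. The domain $\D$ is the set of $F$ such that $\sum_nn\|F_n\|^2<\infty$. On it, $DF=\sum_nDF_n$ and
\begin{equation}\label{norm}
\|DF\|^2:=\E\int_0^\infty(D_uF)^2du=\sum_nn\|F_n\|^2 .
\end{equation}
We put $\|F\|_\D^2=\|F\|^2+\|DF\|^2$. The following commutation rule is classical.

\begin{Le}\label{comm}
Let $F\in C_n$, $n\geq1$, be written as in {\rm(\ref{last})}. Then, for almost every $u$, $D_uG_t=0$ for $t\leq u$ and
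$$D_uF=G_u+\int_u^\infty D_uG_t\,dB_t .$$
\end{Le}
\begin{proof}
The kernel of $G_t$ vanishes on sets containing a point $u\geq t$, which gives the first assertion. For the second, split the kernel $A\mapsto f(A\cup\{u\})$ of $D_uF$ in two. Its restriction to the sets $A\subset]0,u[$ is the kernel of $G_u$. Its restriction to the sets whose largest point $t$ exceeds $u$ is the kernel of the integral.
\end{proof}

We shall also use, for real $\theta$, the inequalities
\begin{equation}\label{cos}
0\leq1-\cos^n\theta\leq n(1-\cos\theta)\leq n\theta^2/2 .
\end{equation}

\section{Derivative of the rotations}\label{rot}

Let $M$ be a normal martingale independent of $B$, that is, a square integrable martingale with $M_0=0$ and $\langle M,M\rangle_t=t$. We put
$$Y^\theta=B\cos\theta+M\sin\theta,\qquad F^\theta=F[Y^\theta].$$
Since $Y^\theta$ is normal, $F\mapsto F^\theta$ is an isometry from $L^2(\bbP_1)$ into $L^2(\bbP)$. For $F\in\D$ we put $F^\sharp=\int_0^\infty D_uF\,dM_u$. This is an It\^o integral in the filtration of $M$ enlarged by the whole path of $B$, so $\|F^\sharp\|=\|DF\|$.

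The next statement gathers Propositions 4 to 7 of \cite{bd}. The covariance computation which opens the proof is the one in their Proposition 1.

\begin{Pro}\label{rotation}
If $F\in\D$, then $\theta\mapsto F^\theta$ is everywhere differentiable in $L^2(\bbP)$. Its derivative has norm $\|DF\|$ and equals $F^\sharp$ at $\theta=0$. Conversely, if $F\in L^2(\bbP_1)$ and this map is differentiable at one point, then $F\in\D$.
\end{Pro}
\begin{proof}
We have $\langle Y^{\theta+h},Y^\theta\rangle_t=t\cos h$. Repeated use of It\^o's isometry in (\ref{rec}) gives $\E[F_m^{\theta+h}F_n^\theta]=\delta_{mn}\cos^nh\,\|F_n\|^2$, whence
\begin{equation}\label{incr}
\Big\|\frac{F^{\theta+h}-F^\theta}{h}\Big\|^2=\sum_n\frac{2(1-\cos^nh)}{h^2}\,\|F_n\|^2 .
\end{equation}
The $n$-th coefficient lies in $[0,n]$ by (\ref{cos}), and tends to $n$ as $h\to0$. By Fatou's lemma the sum tends to $\sum_nn\|F_n\|^2$, finite or not. This proves the converse and gives the norm of the derivative.

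It also shows that the difference quotients are linear contractions from $\D$ into $L^2(\bbP)$, as is $F\mapsto F^\sharp$. So it is enough to check the remaining assertions on a total subset of $\D$. We take the products of increments $F=B(I_1)\cdots B(I_n)$, $n\geq0$, over disjoint bounded intervals $I_j=]s_j,t_j]$ in increasing order. They are total because their kernels $1_{I_1\times\cdots\times I_n}$ are total in $L^2$ of the simplex. For such a product,
$$F^\theta=\prod_{j=1}^n\big(B(I_j)\cos\theta+M(I_j)\sin\theta\big).$$
This is a trigonometric polynomial with coefficients in $L^2(\bbP)$, hence is differentiable. Its derivative at $0$ is $\sum_jM(I_j)\prod_{k\neq j}B(I_k)$. This equals $F^\sharp$, since $D_uF=\sum_j1_{I_j}(u)\prod_{k\neq j}B(I_k)$.
\end{proof}

\section{A single jump in $[0,1]$}\label{jump}

This section does not use the previous one. Let $U$ be uniform on $[0,1]$ and independent of $B$, and let $N_t=1_{\{t\geq U\}}$. By independence, an identity valid $du\times\bbP_1$-almost everywhere holds almost surely at $u=U$. This substitution commutes with Brownian integrals depending measurably on $u$, and
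\begin{equation}\label{DU}
\|D_UF\|^2=\E\int_0^1(D_uF)^2du\leq\|DF\|^2 .
\end{equation}
If $H$ is predictable in the filtration of $(B,N)$ and $\E\int H_t^2dt<\infty$, then
\begin{equation}\label{int}
\int_0^\infty H_t\,d(B+aN)_t=\int_0^\infty H_t\,dB_t+aH_U .
\end{equation}
The compensator $\int_0^{t\wedge U}ds/(1-s)$ of $N$ is absolutely continuous. Hence two predictable processes which agree $dt\times\bbP$-almost everywhere have the same integral, and any predictable version may be used in (\ref{rec}).

\subsection{The exact formula}

\begin{Pro}\label{affine}
For all $F\in\D$ and $a\in\R$, the extension $F[B+aN]$ exists and
$$F[B+aN]=F+aD_UF .$$
\end{Pro}
\begin{proof}
We first take $F\in C_n$ and argue by induction, the case $n=0$ being trivial. Write $F=\int G_t\,dB_t$ as in (\ref{last}), and choose $D_uG_t$ jointly Borel in $u$ and predictable in $(t,\omega)$. By the induction hypothesis and the first assertion of Lemma \ref{comm},
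$$H_t=G_t+a1_{\{U<t\}}D_UG_t$$
is a version of $G_t[B+aN]$. It is square integrable, and it is predictable because $U1_{\{U<t\}}$ is adapted and left continuous. Moreover $H_U=G_U$. Therefore (\ref{int}) and Lemma \ref{comm} give
$$F[B+aN]=F+a\int_U^\infty D_UG_t\,dB_t+aG_U=F+aD_UF .$$
For $F\in\D$ we sum over the chaos. The series converges in $L^2(\bbP)$ by (\ref{DU}).
\end{proof}

\subsection{The lent particle formula}

We now obtain (\ref{main}). It is Proposition 17 of \cite{bd}, and contains their Proposition 14.

\begin{Th}\label{lent}
Let $R(\theta)=B\cos\theta+N\sin\theta$. For every $F\in\D$,
$$\lim_{\theta\to0}\frac1\theta\big(F[R(\theta)]-F\big)=D_UF\qquad\mbox{in }L^2(\bbP).$$
\end{Th}
\begin{proof}
Let $0<|\theta|<\pi/2$ and $T_\theta F=\sum_n\cos^n\theta\,F_n$. Since $R(\theta)=\cos\theta\,(B+N\tan\theta)$, homogeneity on each chaos and Proposition \ref{affine} give
\begin{equation}\label{closed}
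F[R(\theta)]=(T_\theta F)[B+N\tan\theta]=T_\theta F+\tan\theta\;D_UT_\theta F .
\end{equation}
It remains to see that $(T_\theta F-F)/\theta$ and $D_U(T_\theta F-F)$ tend to $0$. By (\ref{cos}) for the first, and by (\ref{DU}) and (\ref{norm}) for the second, their squared norms are both at most
$$\sum_n(1-\cos^n\theta)\,n\|F_n\|^2 .$$
This tends to $0$ by dominated convergence.
\end{proof}

\noindent{\bf Remark 1.} For functionals of $(B_t)_{t\leq1}$ the hypothesis $F\in\D$ is necessary. Indeed (\ref{closed}) holds for every $F\in L^2(\bbP_1)$, because $T_\theta F\in\D$. The component of the difference quotient in $L^2(\bbP_2;C_{n-1})$ therefore tends to $D_UF_n$, whose squared norm is $n\|F_n\|^2$. If the quotient is bounded in $L^2(\bbP)$ along a sequence $\theta_k\to0$, Fatou's lemma gives $F\in\D$.\\

\noindent{\bf Remark 2.} In the proof of Proposition 17 of \cite{bd}, a jump of sign $J=\pm1$ is converted into a positive one by the relation
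$$F[R(\theta)]=J\,F[B\cos\theta+JN\sin\theta]+(1-J)\cos\theta\,F,$$
stated without proof. Formula (\ref{closed}), used at $\pm\theta$, shows that it is correct once $\cos\theta\,F$ is replaced by $T_\theta F$. The example $F=1$ shows that this replacement is needed.

\section{Functional calculus and diffusions}\label{calc}

Let $\Phi:\R^k\to\R$ be of class $\mathcal C^1$ and Lipschitz. The classical chain rule (\cite{nualart}, Proposition 1.2.3) states that if $F\in\D^k$, then $\Phi(F)\in\D$ and $D\Phi(F)=\nabla\Phi(F)\cdot DF$. Below, vectors are extended coordinatewise.

\begin{Pro}\label{comp}
For $F\in\D^k$ we have, in $L^2(\bbP)$, as $a$ and $\theta$ tend to $0$,
$$\Phi(F[B+aN])=\Phi(F)+aD_U\Phi(F)+o(a),\qquad\Phi(F^\theta)=(\Phi(F))^\theta+o(\theta).$$
\end{Pro}
\begin{proof}
For a square integrable vector $W$, dominated convergence gives
$$\Phi(F+aW)=\Phi(F)+a\nabla\Phi(F)\cdot W+o(a).$$
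Taking $W=D_UF$ proves the first relation. Since $\Phi$ is Lipschitz, Proposition \ref{rotation} gives $\Phi(F^\theta)=\Phi(F+\theta F^\sharp)+o(\theta)$. Taking $W=F^\sharp$, we see that both sides of the second relation equal $\Phi(F)+\theta(\Phi(F))^\sharp+o(\theta)$.
\end{proof}

Consider now, on a bounded time interval, the equation
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(s,X_{s-})\,dS_s+\int_0^tb(s,X_s)\,ds .
\end{equation}
The coefficients are Borel and of class $\mathcal C^1$ in space, with space derivatives $\sigma',b'$ bounded by a constant $K$. The functions $\sigma(\cdot,0)$ and $b(\cdot,0)$ are square integrable. We denote the solution by $X$ when $S=B$, by $X^{u,a}$ when $S=B+a1_{\{\cdot\geq u\}}$, and by $Z(\theta)$ when $S=Y^\theta$. The following are Propositions 16 and 13 of \cite{bd}.

\begin{Pro}
For each $t$, $X_t$ belongs to $\D$ and, in $L^2(\bbP)$,

a) $X^{u,a}_t=X_t+aD_uX_t+o(a)$ for almost every $u$;

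b) $Z_t(\theta)=X_t^\theta+o(\theta)$.
\end{Pro}
\begin{proof}
We recall the standard argument for $X_t\in\D$ (cf.\ \cite{nualart}, \S2.2). For $G$ predictable in the Brownian filtration, (\ref{norm}) gives $\|\int G\,dB\|_\D^2\leq2\int\|G_s\|_\D^2ds$. When the right side is finite, Lemma \ref{comm} extends to $\int G\,dB$ by summation over the chaos. With the chain rule, the Picard iterates starting from $x$ thus satisfy
$$\|X^{(k+1)}_t\|_\D^2\leq C+C\int_0^t\|X^{(k)}_s\|_\D^2\,ds$$
for some $C\geq x^2$. Hence $\|X_t^{(k)}\|_\D^2\leq Ce^{Ct}$. The iterates converge to $X_t$ in $L^2$, so Fatou's lemma in (\ref{norm}) gives the same bound for $X_t$.

a) For $t<u$ we have $X^{u,a}_t=X_t$ and $D_uX_t=0$. For $t\geq u$, we apply $D_u$ to (\ref{sde}). For almost every $u$, the process $\widetilde X=X+aD_uX$ then satisfies
$$\widetilde X_t=X_u+a\sigma(u,X_u)+\int_u^t\alpha_s\,dB_s+\int_u^t\beta_s\,ds,$$
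where $\alpha_s=\sigma(s,X_s)+a\sigma'(s,X_s)D_uX_s$ and $\beta$ is defined likewise from $b$. By dominated convergence, $\alpha_s-\sigma(s,\widetilde X_s)$ and $\beta_s-b(s,\widetilde X_s)$ are $o(a)$ in $L^2(ds\times\bbP)$. The process $X^{u,a}$ has the same value as $\widetilde X$ at time $u$, and is driven by $B$ afterwards. So, with a constant $C'$ and a remainder independent of $t$,
$$\|X^{u,a}_t-\widetilde X_t\|^2\leq C'\int_u^t\|X^{u,a}_s-\widetilde X_s\|^2ds+o(a^2).$$
Gronwall's lemma gives the result.

b) By (\ref{rec}) and the isometry $F\mapsto F^\theta$,
$$X_t^\theta=x+\int_0^t(\sigma(s,X_s))^\theta\,dY^\theta_s+\int_0^t(b(s,X_s))^\theta\,ds .$$
For each $s$, the difference $(\sigma(s,X_s))^\theta-\sigma(s,X_s^\theta)$ is $o(\theta)$ by Proposition \ref{comp}, and its norm is at most $2K|\theta|\,\|DX_s\|$ by (\ref{incr}). It is therefore $o(\theta)$ in $L^2(ds\times\bbP)$, and the same holds for $b$. As $Y^\theta$ is normal, the Gronwall argument of a) applies to $Z_t(\theta)-X_t^\theta$.
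\end{proof}

\end{document}
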